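\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\brak}[1]{\langle #1\rangle}
\newcommand{\psivdo}{$\Psi_H$DO}
\newcommand{\psivdos}{$\Psi_H$DOs}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\End}{End}

\begin{document}

\title[Complex powers on Heisenberg manifolds]{Complex powers of hypoelliptic
operators on Heisenberg manifolds by Agmon's method}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Heisenberg calculus, complex powers, Rockland condition, Weyl
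asymptotics}
\subjclass[2020]{Primary 58J40; Secondary 58J50, 35H10}

\begin{abstract}
We give a short proof of Ponge's theorem that the complex powers of a positive
hypoelliptic differential operator $P$ of order $m$ on a compact Heisenberg
manifold $M$ form a holomorphic family in the Heisenberg calculus. The cylinder
$M\times\R$ is again a Heisenberg manifold, and on it $P+D_r^m$ has an ordinary
parametrix. Applying this parametrix to plane waves gives the resolvent of $P$,
and one integration gives the symbol of $P^s$. The argument uses no heat kernel,
no Volterra operators and no expansions of distribution kernels. It also yields
the Weyl asymptotics.
\end{abstract}

\maketitle

\section{Introduction}

A Heisenberg manifold is a manifold $M^{d+1}$ with a hyperplane bundle
$H\subset TM$. CR and contact manifolds are the basic examples. Their natural
operators, such as the Kohn Laplacian and the contact Laplacian, are not
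elliptic, and their parametrices are found among the \psivdos\ of
Beals--Greiner~\cite{BG} and Taylor~\cite{Ta}. The purpose of this paper is to
simplify the proof of Ponge's analogue~\cite{Po1}, for this calculus, of Seeley's
theorem~\cite{Se} on complex powers.

Throughout, $(M,H)$ is compact and carries a smooth positive density, and $\cE$ is
a Hermitian vector bundle over $M$. We consider a differential operator $P$ on
$C^\infty(M,\cE)$ of Heisenberg order $m>0$ which is \emph{positive}, that is,
$\brak{Pu,u}\geq0$ for all $u$.

\subsection{Complex powers of hypoelliptic operators}
Under each of the hypotheses below $P$ is essentially selfadjoint. We write
$\Pi_0$ for the orthogonal projection onto $\ker P$. The power $P^s$ is defined by
the spectral theorem on $(\ker P)^\perp$, and is zero on $\ker P$. The main theorem
is the following one, \cite[Thm.~1.4]{Po1}. Its hypothesis, in which $m$ is even
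as always in the Volterra calculus, is spelled out in Section~\ref{sec:criteria}.

\begin{theorem}\label{thm:main}
If the principal symbol of $P+\partial_t$ has an inverse among
Volterra--Heisenberg symbols, then $(P^s)_{s\in\C}$ is a holomorphic one-parameter
group of \psivdos, with $\ord P^s=ms$.
\end{theorem}

We also prove its two companions, \cite[Thms.~1.5, 1.6]{Po1}.

\begin{theorem}\label{thm:sub}
The same conclusion holds if $P$ is a sublaplacian satisfying the
Beals--Greiner--Stanton condition~\eqref{eq:BGS} at every point.
\end{theorem}

\begin{theorem}\label{thm:Rockland}
The same conclusion holds if $P$ satisfies the Rockland condition at every point.
\end{theorem}

In~\cite{Po1} the last result is stated for a Levi form of constant rank. That
restriction was removed later (see~\cite{Po3}, \cite{DH2}) and is not needed here.

\subsection{Earlier proofs and the present approach}
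The proof in~\cite{Po1,Po3} starts from the Volterra--Heisenberg calculus
of~\cite{BGS}. The inverse of $P+\partial_t$ is shown to lie in that calculus, its
kernel is identified with the heat kernel, and a Mellin transform gives the kernel
of $P^s$. Homogeneous kernels acquire logarithms at integer degrees. So one also
needs almost homogeneous kernels and a kernel characterization of holomorphic
families, followed by a composition theorem for such families.

The closest earlier work is that of Dave--Haller~\cite{DH2}, which covers all
filtered manifolds. They avoid a separate Volterra calculus by regarding
$M\times\R$ as a filtered manifold on which $\partial_t$ has order $m$, and by
applying the general tangent groupoid calculus there. They then expand the heat
kernel and follow Ponge's Mellin argument.

We also add a variable $r$, but we give it weight \emph{one}. Then $M\times\R$,
with the hyperplane bundle $H\oplus T\R$, is simply another Heisenberg manifold.
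Put $D_r=-i\partial_r$ and consider the condition
\begin{equation}\tag{A}\label{A}
\text{$m$ is even and $P+D_r^m$ has an invertible principal symbol on $M\times\R$.}
\end{equation}
The hypothesis of Theorem~\ref{thm:main} gives~\eqref{A} by the substitution
$i\tau=\mu^m$. Under~\eqref{A} the operator $(P+D_r^m)^\ell$ has a parametrix,
with symbol $q(x,r,\xi,\mu)$ in a chart. For $-\ell<\Re s<0$ we show that $P^s$ has
symbol
\[
 \frac{m\,\Gamma(\ell)}{\Gamma(\ell+s)\Gamma(-s)}
 \int_0^\infty\mu^{m(\ell+s)-1}q(x,0,\xi,\mu)\,d\mu .
\]
This integral converges absolutely, and its expansion and its holomorphy can be
read off at once. Integer values of $s$ are not exceptional. The computation is
valid in every chart, so no invariance theorem for holomorphic families is needed.
The only input for Theorem~\ref{thm:main} is the basic calculus of~\cite{BG},
applied to operators of integer order.

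Treating the spectral parameter as the covariable of an extra variable is Agmon's
device~\cite{Ag}, and integrating the symbol of the resolvent is Seeley's
method~\cite{Se}. In the elliptic case the parameter-dependent operators below
correspond to the strongly polyhomogeneous symbols of~\cite{GS} and to the
suspended operators of~\cite{Me}. In~\cite{Po1} Seeley's method is set aside
because the Heisenberg calculus is not microlocal. Our observation is that, for
differential operators, Agmon's device removes this obstacle without any new
calculus.

\subsection{Spectral asymptotics}
Let $N(P;\lambda)$ be the number of eigenvalues of $P$ that are at most $\lambda$,
counted with multiplicity. As a by-product we recover the Weyl law
of~\cite[Thm.~1.13]{Po1}, including the positivity of its constant.

\begin{theorem}\label{thm:Weyl}
Let $P$ be as in Theorem~\ref{thm:main} or~\ref{thm:sub}, and put
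$\alpha=(d+2)/m$. There is $\nu_0>0$ such that
$N(P;\lambda)\sim\nu_0\lambda^\alpha$ as $\lambda\to\infty$ and
$\Tr e^{-tP}\sim\Gamma(1+\alpha)\nu_0t^{-\alpha}$ as $t\to0^+$.
\end{theorem}

Adding a constant extends this to operators bounded from below. The Volterra
inverse and the full heat kernel expansion of~\cite[Thm.~1.11]{Po1} are neither
used nor reproved here.

\subsection{Organization of the paper}
Section~\ref{sec:calculus} contains the background. In Section~\ref{sec:families}
we turn \psivdos\ on $M\times\R$ into holomorphic families on $M$, and in
Section~\ref{sec:powers} we obtain the complex powers under~\eqref{A}. In
Section~\ref{sec:criteria} we check~\eqref{A}, which proves
Theorems~\ref{thm:main}--\ref{thm:Rockland}. Section~\ref{sec:Weyl} is a
supplement containing the proof of Theorem~\ref{thm:Weyl}.

\section{Heisenberg calculus}\label{sec:calculus}

\subsection{Symbols and operators}
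A \emph{chart} will mean a coordinate patch $U\subset\R^{d+1}$ together with a
trivialization of $\cE$ and a frame $X_0,\dots,X_d$ such that $X_1,\dots,X_d$ span
$H$. The field $X_0$ has Heisenberg order $2$ and the others have order $1$. Set
\[
 \lambda.\xi=(\lambda^2\xi_0,\lambda\xi_1,\dots,\lambda\xi_d),\quad
 \|\xi\|=(\xi_0^2+\xi_1^4+\dots+\xi_d^4)^{1/4},\quad
 \brak\beta=\beta_0+|\beta|.
\]
A smooth matrix function $p(x,\xi)$ is a \emph{symbol of order} $z\in\C$ if there
are functions $p_{z-j}$, smooth for $\xi\ne0$ and homogeneous of degree $z-j$ under
$\xi\mapsto\lambda.\xi$, $\lambda>0$, such that for all $J,\alpha,\beta$
\begin{equation}\label{eq:symbol}
 \Big|\partial_x^\alpha\partial_\xi^\beta\Big(p-\sum_{j<J}p_{z-j}\Big)\Big|
 \leq C\|\xi\|^{\Re z-J-\brak\beta},\qquad\|\xi\|\geq1 .
\end{equation}
Here and below, estimates are locally uniform in $x$. Let $\sigma_j(x,\xi)$ be the
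classical symbol of $-iX_j$. The map $\xi\mapsto\sigma(x,\xi)$ is a linear
isomorphism, and we put
\[
 p(x,-iX)u(x)=(2\pi)^{-(d+1)}\int e^{ix\cdot\xi}p(x,\sigma(x,\xi))\hat u(\xi)\,d\xi .
\]
The class $\Psi_H^z$ consists of the operators whose kernel is smooth off the
diagonal and which, in every chart, equal some $p(x,-iX)$ of order $z$ plus a
smoothing operator.

At each point there is a graded nilpotent tangent group $G_xM$, of step at most
two, with Lie algebra $\fg_xM$. The principal symbol of a \psivdo\ is a homogeneous
function on $\fg^*M\setminus0$. Principal symbols are multiplied by the product
$*$ which corresponds, under the Fourier transform, to convolution on each $G_xM$.
We use the following basic facts. They are due to~\cite{BG}; see~\cite{Po2} for the
intrinsic formulation.

\begin{proposition}\label{prop:BG}
On any Heisenberg manifold, compact or not, the following hold.

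1) Properly supported \psivdos\ act continuously on smooth sections and are closed
under composition. Orders add and principal symbols multiply.

2) A differential operator $L$ of Heisenberg order $m$ with invertible principal
symbol has a properly supported parametrix $B\in\Psi_H^{-m}$, that is, $BL-1$ and
$LB-1$ are smoothing.

3) A properly supported \psivdo\ of order $-m\leq0$ maps the Sobolev space
$L^2_{t,\mathrm{loc}}$ continuously into $L^2_{t+m/2,\mathrm{loc}}$.
\end{proposition}

\begin{lemma}\label{lem:spectral}
Suppose that $BP-1$ is smoothing for some $B\in\Psi_H^{-m}(M,\cE)$. Then $P$ is
essentially selfadjoint with compact resolvent. Moreover
$\bigcap_k\dom P^k=C^\infty(M,\cE)$, and the norms $\|(1+P)^ku\|_{L^2}$ define the
$C^\infty$ topology. In particular $\Pi_0$ is smoothing of finite rank.
\end{lemma}

\begin{proof}
By 3), $Pu\in L^2_t$ implies $u\in L^2_{t+m/2}$, with an estimate. An $L^2$ solution
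of $(P+1)u=0$ is therefore smooth, and so is zero by positivity. This gives
essential selfadjointness. By iteration $\dom P^k$ embeds continuously in
$L^2_{km/2}$, and the rest follows from the theorems of Rellich and Sobolev.
\end{proof}

\subsection{Holomorphic families}
We use the notion of~\cite[Sect.~5]{Po1}.

\begin{definition}\label{def:hol}
A family $(T_s)$ of \psivdos\ of holomorphic order $z(s)$ is holomorphic if:

(i) $\varphi T_s\psi$ has a smooth kernel, holomorphic in $s$, whenever
$\varphi,\psi\in C^\infty(M)$ have disjoint supports;

(ii) in every chart $T_s=p_s(x,-iX)+R_s$, where $p_s$ and the kernel of $R_s$ are
holomorphic families of smooth functions, and $p_s$ satisfies~\eqref{eq:symbol}
with $z=z(s)$, locally uniformly in $s$.
\end{definition}

This condition is local in $s$. Indeed, one may always take for $p_s$ the symbol of
the kernel of $T_s$ multiplied by a fixed properly supported cutoff near the
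diagonal. It differs from any other admissible choice by a holomorphic family of
rapidly decreasing symbols.

\section{Holomorphic families from \psivdos\ on $M\times\R$}\label{sec:families}

A chart $U$ of $M$ gives a chart $U\times\R$ of $M\times\R$, with frame
$X_0,\dots,X_d,\partial_r$. The covariable $\mu$ of $r$ has weight one. For a
properly supported \psivdo\ $T$ on $M\times\R$ and $\mu\geq0$, define an operator
on $C^\infty(M,\cE)$ by
\begin{equation}\label{eq:slice}
 T(\mu)u=T(e^{i\mu r}u)\big|_{r=0}.
\end{equation}
We do not require $T$ to be translation invariant. For each $u$ the map
$\mu\mapsto T(\mu)u$ is continuous into $C^\infty(M,\cE)$. We call a family of
smoothing operators \emph{negligible} if its kernel is continuous in $\mu$, and is
$O((1+\mu)^{-k})$ for every $k$, in the $C^\infty$ topology.

\begin{lemma}\label{lem:slice}
Let $T$ be a properly supported \psivdo\ on $M\times\R$ of order $-w\leq0$.

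1) If $T$ is smoothing, then $T(\mu)$ is negligible. In general $\varphi T(\mu)\psi$
is negligible when $\varphi,\psi\in C^\infty(M)$ have disjoint supports.

2) Let $q(x,\xi,\mu)$ be the value at $r=0$ of the symbol of $T$ on $U\times\R$.
Then $T(\mu)-q(x,-iX,\mu)$ is negligible on $U$.
\end{lemma}

\begin{proof}
As $T$ is properly supported and $M$ is compact, there is
$\chi\in C_c^\infty(\R)$, equal to $1$ near $0$, such that
$T(\mu)u=T(\chi(r)e^{i\mu r}u)|_{r=0}$. A smooth kernel $k(x,r;y,r')$ contributes to
this expression the kernel $\int k(x,0;y,r')\chi(r')e^{i\mu r'}dr'$, which is
negligible by integration by parts. This proves 1), since $\varphi T\psi$ is
smoothing.

It also shows that on $U$, up to a negligible family, $T(\mu)$ has the symbol
\[
 \tilde q(x,\xi,\mu)=\frac1{2\pi}\int q(x,\xi,\mu+\nu)\hat\chi(\nu)\,d\nu .
\]
We have $\int\hat\chi=2\pi$, and all higher moments of $\hat\chi$ vanish. Expand
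$q(x,\xi,\mu+\nu)$ in $\nu$ to order $K$ by Taylor's formula. For $0\leq t\leq1$ the
symbol estimates give
\[
 |\partial_x^\alpha\partial_\xi^\beta\partial_\mu^Kq(x,\xi,\mu+t\nu)|
 \leq C(1+|\nu|)^K(1+\|\xi\|+\mu)^{-K}.
\]
As $\hat\chi$ is a Schwartz function,
$\partial_x^\alpha\partial_\xi^\beta(\tilde q-q)=O((1+\|\xi\|+\mu)^{-K})$ for every
$K$. So $\tilde q-q$ defines a negligible family.
\end{proof}

\begin{proposition}\label{prop:Mellin}
Let $T$ be a properly supported \psivdo\ on $M\times\R$ of order $-w<0$. Then
\[
 T_z=\int_0^\infty\mu^{w+z-1}T(\mu)\,d\mu,\qquad -w<\Re z<0,
\]
is a holomorphic family of \psivdos\ on $M$ of order $z$.
\end{proposition}

\begin{proof}
A negligible family integrates to a holomorphic family of smooth kernels. Also, $q$
and all its derivatives are $O((1+\mu)^{-w})$, uniformly in $\xi$. So by
Lemma~\ref{lem:slice} the integral $T_zu$ converges uniformly for smooth $u$, and
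condition (i) of Definition~\ref{def:hol} holds. In a chart, up to a holomorphic
family of smoothing operators, $T_z=p_z(x,-iX)$ with
\[
 p_z(x,\xi)=\int_0^\infty\mu^{w+z-1}q(x,\xi,\mu)\,d\mu .
\]
This is a holomorphic family of smooth functions, by dominated convergence.

Let $q\sim\sum_jq_{-w-j}$ be the expansion of $q$ into terms homogeneous in
$(\xi,\mu)$. For $\xi\neq0$ let $p_{z,j}$ be the same integral with $q_{-w-j}$ in
place of $q$. It is smooth, and the substitution $\mu\to\lambda\mu$ shows that it
is homogeneous of degree $z-j$. For $\|\xi\|\geq1$, the
estimate~\eqref{eq:symbol} for $q$ gives
\begin{align*}
 \Big|\partial_x^\alpha\partial_\xi^\beta\Big(p_z-\sum_{j<J}p_{z,j}\Big)\Big|
 &\leq C\int_0^\infty\mu^{w+\Re z-1}(\|\xi\|+\mu)^{-w-J-\brak\beta}\,d\mu\\
 &\leq C\|\xi\|^{\Re z-J-\brak\beta}\int_0^\infty t^{w+\Re z-1}(1+t)^{-w}\,dt .
\end{align*}
The last integral is locally bounded for $-w<\Re z<0$. This is condition (ii).
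\end{proof}

To reach nonnegative orders we need only the Leibniz rule.

\begin{lemma}\label{lem:Leibniz}
If $(T_s)$ is a holomorphic family of order $z(s)$ and $A$ is a differential
operator of Heisenberg order $k$, then $(AT_s)$ is a holomorphic family of order
$z(s)+k$.
\end{lemma}

\begin{proof}
Differentiation preserves holomorphic families of smooth kernels, so it suffices to
consider $Ap_s(x,-iX)$ in a chart. The case of a multiplication operator is clear,
so let $A=X_j$. As $X_j\sigma_b$ is linear in $\xi$, it equals
$\sum_ac_{jab}(x)\sigma_a$ for some smooth functions $c_{jab}$. Differentiating
under the integral sign shows that $X_jp_s(x,-iX)$ has symbol
\[
 i\xi_jp_s+X_jp_s+\sum_{a,b}c_{jab}(x)\,\xi_a\partial_{\xi_b}p_s .
\]
Each operation here preserves holomorphy and locally uniform expansions. The first
raises degrees by the order of $X_j$, and the others change them by $-1$, $0$
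or~$1$.
\end{proof}

\section{Complex powers of hypoelliptic differential operators}\label{sec:powers}

\begin{theorem}\label{thm:A}
If $P$ is positive and satisfies~\eqref{A}, then $(P^s)_{s\in\C}$ is a holomorphic
one-parameter group of \psivdos, with $\ord P^s=ms$.
\end{theorem}

\begin{proof}
Let $B$ be a properly supported parametrix of $L=P+D_r^m$. Fix an integer
$\ell\geq1$ and put $Q=B^\ell$ and $w=m\ell$. Then $Q$ has order $-w$, and
$QL^\ell=1-R$ with $R$ smoothing and properly supported. Since
$L(e^{i\mu r}u)=e^{i\mu r}(P+\mu^m)u$, the definition~\eqref{eq:slice} gives
\begin{equation}\label{eq:parametrix}
 Q(\mu)(P+\mu^m)^\ell=1-R(\mu).
\end{equation}
Here $R(\mu)$ is negligible by Lemma~\ref{lem:slice}. The same lemma shows that
$Q(0)\in\Psi_H^{-w}(M,\cE)$. So the case $\ell=1$, $\mu=0$ allows us to apply
Lemma~\ref{lem:spectral}.

For $\mu\geq0$ let $G(\mu)$ be $(P+\mu^m)^{-\ell}$ on $(\ker P)^\perp$ and zero on
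$\ker P$. The nonzero spectrum of $P$ is bounded away from $0$, so $G(\mu)$ is norm
continuous and $O((1+\mu)^{-w})$ on $L^2$. As it commutes with $P$, the same holds
for each of the norms in Lemma~\ref{lem:spectral}. Euler's beta integral and the
spectral theorem give, for $-\ell<\Re s<0$,
\begin{equation}\label{eq:beta}
 P^s=c(s)\int_0^\infty\mu^{w+ms-1}G(\mu)\,d\mu,\qquad
 c(s)=\frac{m\,\Gamma(\ell)}{\Gamma(\ell+s)\Gamma(-s)} .
\end{equation}

We now compare $G(\mu)$ with $Q(\mu)$. Multiplying~\eqref{eq:parametrix} on the
right by $G(\mu)$, and by $\Pi_0$, we get
\[
 G(\mu)-Q(\mu)=R(\mu)G(\mu)-Q(\mu)\Pi_0,\qquad
 \mu^wQ(\mu)\Pi_0=(1-R(\mu))\Pi_0 .
\]
The kernel of $G(\mu)R(\mu)^*$ is obtained by applying $G(\mu)$ to the kernel of
$R(\mu)^*$ in its first variable. So this family is negligible, and so is its
adjoint $R(\mu)G(\mu)$. Since $\Pi_0$ is smoothing of finite rank, $Q(\mu)\Pi_0$ is
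a continuous family of smoothing operators. By the second identity its kernel is
$O((1+\mu)^{-w})$ in $C^\infty$.

Thus $G(\mu)-Q(\mu)$ has a smooth kernel which is continuous in $\mu$ and
$O((1+\mu)^{-w})$ in $C^\infty$. Its contribution to~\eqref{eq:beta} is a
holomorphic family of smoothing operators. By Proposition~\ref{prop:Mellin} the
contribution of $Q(\mu)$ is a holomorphic family of order $ms$. As $\ell$ is
arbitrary, $(P^s)$ is a holomorphic family of order $ms$ for $\Re s<0$.

For $\Re s<k$, with $k$ a positive integer, write $P^s=P^kP^{s-k}$ and apply
Lemma~\ref{lem:Leibniz}. This covers all of $\C$. The group law $P^sP^t=P^{s+t}$
holds on $C^\infty(M,\cE)$ by the spectral theorem.
\end{proof}

The order is exactly $ms$: since $P^sP^{-s}=1-\Pi_0$, the principal symbol of $P^s$
is invertible.

\section{Heat operator, sublaplacians and Rockland condition}\label{sec:criteria}

The tangent group of $M\times\R$ at $(x,r)$ is the direct product $G_xM\times\R$.
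If $p(x,\xi)$ is the principal symbol of $P$, then that of $P+D_r^m$ is $p+\mu^m$.

\subsection{The heat operator}
The hypothesis of Theorem~\ref{thm:main} provides an $\End\cE$-valued function
$q(x,\xi,\tau)$ which is smooth for $\Im\tau\leq0$, $(\xi,\tau)\neq0$, and
holomorphic in $\tau$ for $\Im\tau<0$. For real $\tau$ and $\lambda>0$ it satisfies
\begin{equation}\label{eq:Volterra}
 q(x,\lambda.\xi,\lambda^m\tau)=\lambda^{-m}q(x,\xi,\tau),\qquad
 (p+i\tau)*q=q*(p+i\tau)=1,
\end{equation}
where $*$ comes from convolution on $G_xM\times\R$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $p$ is a polynomial in $\xi$, its inverse Fourier transform is supported at
the identity. Left and right convolution with it are therefore differential
operators on $G_xM$ with polynomial coefficients. On the Fourier side this says
that $p*f=A_1f$ and $f*p=A_2f$, where $A_1$ and $A_2$ are differential operators in
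$\xi$ alone. The factor $\R$ is central, so a polynomial in its covariable acts by
pointwise multiplication. The inversion formulas in~\eqref{eq:Volterra} thus read
\[
 A_jq+i\tau q=1,\qquad j=1,2.
\]
For $\xi\neq0$ both sides are holomorphic in $\Im\tau<0$ and continuous up to the
real axis. By the reflection principle the identities hold for $\Im\tau\leq0$, and
by continuity they extend to $\xi=0$, $\tau\ne0$. The homogeneity of $q$ extends in
the same way.

As $m$ is even, we may now set $b(x,\xi,\mu)=q(x,\xi,-i\mu^m)$ for real $\mu$. This
function is smooth for $(\xi,\mu)\neq0$ and homogeneous of degree $-m$, with $\mu$
of weight one. It satisfies $A_jb+\mu^mb=1$, that is,
$(p+\mu^m)*b=b*(p+\mu^m)=1$. So~\eqref{A} holds and Theorem~\ref{thm:A} applies.
\end{proof}

\subsection{Sublaplacians}
A sublaplacian has the local form $-\sum_{j\geq1}X_j^2-i\gamma(x)X_0$ modulo terms
of Heisenberg order at most $1$, where $\gamma$ is a matrix function. Define the
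Levi matrix $\mathcal L$ by $[X_j,X_k]=\mathcal L_{jk}X_0\bmod H$. The condition
of~\cite{BGS} is
\begin{equation}\label{eq:BGS}
 \text{$\gamma(x)$ has no real eigenvalue $t$ with
 $|t|\geq\tfrac12\tr|\mathcal L(x)|$.}
\end{equation}
When the Levi matrix is singular at every point, \eqref{eq:BGS} is exactly the
criterion of Beals--Greiner for the principal symbol of the sublaplacian to be
invertible (\cite[Thm.~18.4]{BG}; see~\cite[Sect.~6]{Po2} for systems).

\begin{proof}[Proof of Theorem~\ref{thm:sub}]
The operator $P+D_r^2$ is a sublaplacian on $M\times\R$ with the same $\gamma$ and
with the singular Levi matrix $\mathcal L\oplus0$. So~\eqref{eq:BGS}
gives~\eqref{A}.
\end{proof}

\subsection{Rockland condition}
The leading part of $P$ at $x$ is a left-invariant differential operator $P^x$ on
$G_xM$. The Rockland condition at $x$ asks that $\pi(P^x)$ be injective on smooth
vectors, for every nontrivial irreducible unitary representation $\pi$. We use the
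following criterion: a formally selfadjoint differential operator on a Heisenberg
manifold which satisfies this condition at every point has an invertible principal
symbol. It goes back to~\cite{CGGP}. See~\cite{Po2} for Levi forms of constant
rank, and \cite[Chap.~3]{Po3} or~\cite{DH1} in general. The earlier proofs of
Theorem~\ref{thm:Rockland} rely on criteria of this kind as well. The passage to
$P^2$ below is borrowed from~\cite[Sect.~8]{Po1}.

\begin{proof}[Proof of Theorem~\ref{thm:Rockland}]
By the criterion, Lemma~\ref{lem:spectral} applies to $P$. By Schur's lemma an
irreducible unitary representation of $G_xM\times\R$ has the form
$\pi\otimes e^{i\mu r}$ with $\pi$ irreducible. In it the leading part of
$P^2+D_r^{2m}$ acts as $\pi(P^x)^2+\mu^{2m}$. For a smooth vector $v\neq0$,
\[
 \brak{(\pi(P^x)^2+\mu^{2m})v,v}=\|\pi(P^x)v\|^2+\mu^{2m}\|v\|^2 ,
\]
and this is positive unless $\pi$ is trivial and $\mu=0$. By the criterion, $P^2$
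satisfies~\eqref{A} with order $2m$. Apply Theorem~\ref{thm:A} to $P^2$, and note
that $P^s=(P^2)^{s/2}$.
\end{proof}

\section{Spectral asymptotics for hypoelliptic operators}\label{sec:Weyl}

\begin{proof}[Proof of Theorem~\ref{thm:Weyl}]
We have seen that~\eqref{A} holds. Keep the notation of Section~\ref{sec:powers},
with $w=m\ell>d+2$, and let $\mu\geq1$. By~\eqref{eq:parametrix} the operator
$F(\mu)=(P+\mu^m)^{-\ell}$ equals $Q(\mu)+R(\mu)F(\mu)$, and the last term is
negligible as before. The symbol $q$ of $Q(\mu)$ is integrable in $\xi$, so
$F(\mu)$ has a continuous kernel. Let $\kappa_\mu(x)$ be the matrix trace of this
kernel at $(x,x)$. By Lemma~\ref{lem:slice} and homogeneity,
\[
 \kappa_\mu(x)=a(x)\mu^{d+2-w}+O(\mu^{d+1-w}),\qquad
 a(x)=\rho(x)\int\tr q_{-w}(x,\xi,1)\,d\xi,
\]
where $\rho>0$ is a smooth Jacobian factor. If $(e_k)$ is an orthonormal eigenbasis
with eigenvalues $\lambda_k$, Mercer's theorem gives
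$\kappa_\mu(x)=\sum_k(\lambda_k+\mu^m)^{-\ell}|e_k(x)|^2$.

Let us show that $a(x)>0$. Choose coordinates $y$ centered at $x$ with
$X_j(0)=\partial_{y_j}$. For large $\mu$ put $u_\mu(y)=u(\mu.y)$, where $u$ is a
fixed test section with $|u(0)|=1$. In the variable $\mu.y$, the fields
$\mu^{-2}X_0$ and $\mu^{-1}X_j$, $j\geq1$, have coefficients that stay bounded in
$C^\infty$. Hence $(P+\mu^m)^\ell u_\mu$ is $O(\mu^w)$, and its support has volume
$O(\mu^{-(d+2)})$. Expanding $u_\mu$ in the $e_k$ and using the Cauchy--Schwarz
inequality, we get
\[
 1=|u_\mu(x)|^2\leq\kappa_\mu(x)\brak{(P+\mu^m)^\ell u_\mu,u_\mu}
 \leq C\kappa_\mu(x)\mu^{w-d-2}.
\]
So $a(x)>0$. Integrating $\kappa_\mu$ over $M$ now gives
\[
 \int_0^\infty(t+\lambda)^{-\ell}\,dN(P;t)\sim A\lambda^{\alpha-\ell}
 \quad(\lambda\to\infty),\qquad A=\int_Ma>0 .
\]
Since $0<\alpha<\ell$ and $N(P;\cdot)$ is nondecreasing, the Tauberian theorem for
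Stieltjes transforms \cite[Sect.~1.7]{BGT} yields
$N(P;\lambda)\sim\nu_0\lambda^\alpha$ with
$\nu_0=A\,\Gamma(\ell)/(\Gamma(1+\alpha)\Gamma(\ell-\alpha))$. The statement on
$\Tr e^{-tP}$ follows by taking the Laplace transform.
\end{proof}

\end{document}
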